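\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Incidence varieties and the kappa ring of stable curves]{Incidence varieties in a twisted Hodge bundle\\ and the kappa ring of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
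We show that the kappa classes on the moduli space of stable curves of genus $g$ satisfy no relation in degrees at most $2g-2$, and that $\kappa_1,\dots,\kappa_{2g-2}$ generate the kappa ring. The first relation thus occurs in degree exactly $2g-1$. The relations come from incidence varieties of quadratic differentials with residue one at all nodes and marked points. Such differentials form an affine bundle over $\Mb_{g,n}$, on which the incidence classes are polynomials in the kappa classes, with no boundary terms. The empty incidence varieties give one relation in the Chow ring for each sufficiently large partition, and include the Kazarian--Norbury relations as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon\C\to\Mb_{g,n}$ be the universal stable pointed curve, with sections $P_1,\dots,P_n$. Set
\[
K:=\omega_\pi(P_1+\cdots+P_n),\qquad \kappa_j:=\pi_*\big(c_1(K)^{j+1}\big),\qquad \chi:=\kappa_0=2g-2+n .
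\]
The \emph{kappa ring} $\kappa^*(\Mb_{g,n})$ is the subring of the Chow ring generated by the $\kappa_j$. We work over $\mathbb{C}$, with rational coefficients.

The first two questions about a kappa ring are how many generators it needs and in which degree its relations begin. On $\M_g$, as conjectured by Faber \cite{Fa}, the classes $\kappa_1,\dots,\kappa_{\lfloor g/3\rfloor}$ generate \cite{Mo,Io} and there is no relation up to degree $\lfloor g/3\rfloor$ \cite{Bo}. On the space $\M^{\rm ct}_{g,1}$ of curves of compact type, Pandharipande \cite{Pa} proved the same statements with $g-1$ in place of $\lfloor g/3\rfloor$. Here we answer both questions for $\Mb_g$ and $\Mb_{g,1}$ (Theorem \ref{thm:kappa}).

Our source of relations is the one used by Gheorghita and Tarasca \cite{GT}: a nonzero $k$-differential has only $k(2g-2)$ zeros, so an incidence variety prescribing more zeros is empty. Building on a recursion of Sauvaget \cite{Sa}, they compute the incidence classes over curves with rational tails. Beyond that locus, a stable differential can vanish on a whole component, and boundary corrections appear. We avoid these corrections by changing the ambient space.

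\subsection{The twisted Hodge bundle}
A section of $K^{\otimes2}$ has a well-defined residue at each node and at each marked point. The local sections of $\pi_*K^{\otimes2}$ with all residues equal to $1$ form a torsor under the cotangent bundle of $\Mb_{g,n}$ (see \S\ref{sec:twisted}). We call its total space
\[
\A_{g,n}\longrightarrow\Mb_{g,n}
\]
the \emph{twisted Hodge bundle}. It has the same Chow ring as $\Mb_{g,n}$. Over $\M_g$, the space $\A_{g,0}$ is the usual bundle of quadratic differentials.

\subsection{The incidence formula}
Let $\m=(m_1,\dots,m_r)$ be a tuple of positive integers, and set
\[
|\m|:=m_1+\cdots+m_r,\qquad d(\m):=|\m|-r .
\]
For $B\subseteq\{1,\dots,r\}$, let $\m_B$ be the corresponding subtuple. Given $k\ge1$, define integers $c_k(\m)$ recursively by
\begin{equation}\label{eq:cumulant}
k(k+1)\cdots(k+|\m|-1)=\sum_{\mathcal P}\prod_{B\in\mathcal P}c_k(\m_B),
\end{equation}
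where $\mathcal P$ runs over the set partitions of $\{1,\dots,r\}$.

\begin{defi}\label{def:F}
The \emph{incidence polynomial} of $\m$ is
\[
\F^k_{\m}:=\sum_{\mathcal P}\prod_{B\in\mathcal P}(-1)^{|B|-1}\,c_k(\m_B)\,\kappa_{d(\m_B)} .
\]
It is homogeneous of degree $d(\m)$. We write $\F_{\m}:=\F^2_{\m}$.
\end{defi}

For instance,
\[
\F_{(2)}=6\kappa_1,\qquad \F_{(2,2)}=36\kappa_1^2-84\kappa_2,\qquad \F_{(3,2)}=144\kappa_1\kappa_2-576\kappa_3 .
\]
The \emph{incidence variety} $\HH_{\m}\to\A_{g,n}$ parametrizes points $X_1,\dots,X_r$ such that the differential vanishes on $m_1X_1+\cdots+m_rX_r$. It is the zero scheme of a section of a vector bundle (see \S\ref{sec:class}), so it carries a virtual class.

\begin{thm}\label{thm:class}
The push-forward of $[\HH_{\m}]^{\rm vir}$ to $A^*(\A_{g,n})\cong A^*(\Mb_{g,n})$ equals $\F_{\m}$.
\end{thm}

\subsection{Tautological relations}
When $\HH_{\m}$ is empty, Theorem \ref{thm:class} gives a relation on all of $\Mb_{g,n}$.

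\begin{thm}\label{thm:rel}
Let $|\m|>2\chi$. If $n=0$, assume in addition that $d(\m)\ne3g-3$. Then
\[
\F_{\m}=0\qquad\text{in }A^{d(\m)}(\Mb_{g,n}).
\]
Consequently, unless $(n,d)=(0,3g-3)$, the dimension of $\kappa^d(\Mb_{g,n})$ is at most the number of partitions of $d$ into at most $2\chi-d$ parts.
\end{thm}

The nontrivial relations of this family start in degree $\chi+1$. Our main result says that, for $n\le1$, there are no relations of any kind below that degree.

\begin{thm}\label{thm:kappa}
Let $n\in\{0,1\}$ and $\chi=2g-2+n>0$.
\begin{enumerate}
\item[(i)] The map $\Q[\kappa_1,\kappa_2,\dots]\to A^*(\Mb_{g,n})$ is injective in degrees at most $\chi$. It remains so in cohomology and modulo numerical equivalence.
\item[(ii)] The ring $\kappa^*(\Mb_{g,n})$ is generated by $\kappa_1,\dots,\kappa_\chi$.
\end{enumerate}
In particular, $\kappa_1,\dots,\kappa_{2g-2}$ is a minimal set of generators of $\kappa^*(\Mb_g)$, and the first relation among the kappa classes on $\Mb_g$ has degree $2g-1$.
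\end{thm}

\subsection{Earlier work and limitations}
For $\m=(2^d)$, the polynomial $\F_{\m}/(2^d\,d!)$ is the one whose vanishing for $d>\chi$ was conjectured by Kazarian and Norbury \cite{KN}. The conjecture was proved in cohomology by Chidambaram, Garcia-Failde and Giacchetto \cite{CGG}, using the classification of semisimple cohomological field theories. The cohomological form of Theorem \ref{thm:kappa}(ii) already follows from their work. Theorem \ref{thm:rel} shows that these relations express the absence of differentials with $d$ double zeros, and extends them to all $\m$ in the Chow ring.

The expansion over set partitions in \S\ref{sec:class} is the standard one from \cite{Fa,Pa,PP}. Testing kappa classes against boundary strata is also the method of \cite{Pa}, and of Eftekhary and Setayesh \cite{ES}, who study $\kappa^*(\Mb_{g,n})$ in low genus and for large $n$. The one polynomial that our strata fail to detect belongs to a second family introduced in \cite{KN} and studied in \cite{ABDKS}. The value found in Proposition \ref{prop:last} agrees with the Hodge integral which those papers lead one to expect. We include a direct proof and use no result of \cite{KN,CGG,ABDKS}.

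We do not obtain a presentation of the kappa ring in all degrees, and the relations of Theorem \ref{thm:rel} are not complete (see \S\ref{sec:g3}). We also do not settle the question in \cite{GT} of comparing incidence relations with the known tautological relations.

\subsection{Structure of the paper}
The twisted Hodge bundle is constructed in \S\ref{sec:twisted}, and Theorems \ref{thm:class} and \ref{thm:rel} are proved in \S\ref{sec:class}. In \S\ref{sec:strata} we show that strata with vertices of genus at most two leave room for at most one relation in degree $\chi$. That relation is excluded in \S\ref{sec:last} by means of the KdV equations. The proof of Theorem \ref{thm:kappa} is assembled in \S\ref{sec:proof}, and \S\ref{sec:ex} contains examples and checks.

\section{The twisted Hodge bundle}\label{sec:twisted}

Let $\Sigma\subset\C$ be the disjoint union of the nodal locus and the sections $P_i$. Near a node with equation $xy=t$, the ideal of $\Sigma$ is $(x,y)$, and $K$ is generated by $dx/x=-dy/y$. The square of this generator restricts to a canonical generator of $K^{\otimes2}|_\Sigma$. The residue does the same along the $P_i$. Since $\Omega_\pi=(x,y)\,\omega_\pi$ near a node, we get an exact sequence
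\[
0\to\Omega_\pi\otimes K\to K^{\otimes2}\to\OO_\Sigma\to0 .
\]
By the deformation theory of stable curves \cite{ACG}, one has $R^1\pi_*(\Omega_\pi\otimes K)=0$, and $\mathcal T:=\pi_*(\Omega_\pi\otimes K)$ is the cotangent bundle of $\Mb_{g,n}$. Hence $\pi_*K^{\otimes2}\to\pi_*\OO_\Sigma$ is surjective with kernel $\mathcal T$. Pulling this extension back along $\OO\to\pi_*\OO_\Sigma$ gives an exact sequence of vector bundles
\begin{equation}\label{eq:V}
0\to\mathcal T\to\mathcal V\to\OO\to0
\end{equation}
together with a map $\mathcal V\to\pi_*K^{\otimes2}$.

Define $\A_{g,n}$ as the preimage of the section $1$ in the total space of $\mathcal V$. By construction, the curve over $\A_{g,n}$ carries a section $q$ of $K^{\otimes2}$ with $q|_\Sigma=1$.

\begin{lemma}\label{lem:chow}
Pull-back is an isomorphism $A^*(\Mb_{g,n})\cong A^*(\A_{g,n})$.
\end{lemma}

\begin{proof}
One has $\A_{g,n}=\PP\mathcal V\setminus\PP\mathcal T$. The divisor $\PP\mathcal T$ has class $\zeta=c_1(\OO(1))$, and the restriction $A^*(\PP\mathcal V)\to A^*(\PP\mathcal T)$ is surjective. Excision and the projective bundle formula give
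\[
A^*(\A_{g,n})=A^*(\PP\mathcal V)/(\zeta)=A^*(\Mb_{g,n})/\big(c_{\rm top}(\mathcal V)\big).
\]
Finally, $c_{\rm top}(\mathcal V)=0$ by \eqref{eq:V}.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $O\subset\A_{g,n}$ be the locus where $q$ vanishes identically on some component of the curve. If $n>0$, then $O$ is empty. If $n=0$, then $O$ is closed of codimension $3g-3$.
\end{lemma}

\begin{proof}
The section $q$ is nonzero on each component that meets $\Sigma$. Every component meets $\Sigma$, unless the curve is smooth and unmarked. So for $n=0$, the locus $O$ is the closed locus where $q$ vanishes on the whole fiber. It lies over $\M_g$, where it is the zero section of a vector bundle of rank $3g-3$.
\end{proof}

\section{Classes of incidence varieties}\label{sec:class}

Let $\Mb_{g,n|r}$ be the Hassett space \cite{Ha} of curves with $n$ points $P_i$ of weight $1$ and $r$ points $X_a$ of small weight. The $X_a$ lie in the smooth locus and avoid the $P_i$, but they may coincide with each other. Let $\epsilon\colon\Mb_{g,n|r}\to\Mb_{g,n}$ be the forgetful map. We write again $K$ for the dualizing sheaf twisted by the $P_i$. It is the pull-back of $K$ under stabilization, which contracts rational components only to points of $\Sigma$.

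Set $K_a:=c_1(X_a^*K)$, which is the cotangent class at $X_a$, and let $D_{ab}$ be the divisor where $X_a=X_b$. One has the usual relations
\begin{equation}\label{eq:diag}
D_{ab}K_a=D_{ab}K_b,\qquad D_{ab}^2=-K_aD_{ab},\qquad D_{ab}D_{ac}=D_{ab}D_{bc}.
\end{equation}
Since $\Mb_{g,n|r}$ maps birationally onto the $r$-th fiber power of $\C$,
\begin{equation}\label{eq:push}
\epsilon_*\big(K_1^{j_1+1}\cdots K_r^{j_r+1}\big)=\kappa_{j_1}\cdots\kappa_{j_r}.
\end{equation}

Let $\mathcal E^k_{\m}$ be the vector bundle of rank $|\m|$ on $\Mb_{g,n|r}$ whose fiber is the space of sections of $K^{\otimes k}$ on the finite scheme $\sum_a m_aX_a$. The differential $q$ defines a section of $\mathcal E^2_{\m}$ on $\A_{g,n}\times_{\Mb_{g,n}}\Mb_{g,n|r}$. We define $\HH_{\m}$ as its zero scheme, and $[\HH_{\m}]^{\rm vir}$ as its localized top Chern class.

\begin{proposition}\label{prop:wick}
For all $k\ge1$, one has $\epsilon_*\,c_{\rm top}(\mathcal E^k_{\m})=\F^k_{\m}$.
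\end{proposition}

\begin{proof}
Filtering the divisor $\sum_a m_aX_a$ one point at a time gives
\begin{equation}\label{eq:euler}
c_{\rm top}(\mathcal E^k_{\m})=\prod_{a=1}^r\ \prod_{j=0}^{m_a-1}\Big((k+j)K_a-\sum_{b<a}m_bD_{ab}\Big).
\end{equation}
Expand the right-hand side as a formal polynomial. The factors $D_{ab}$ of a monomial are the edges of a multigraph on $\{1,\dots,r\}$. Call the monomial \emph{connected} if this multigraph is connected. Let $\gamma(\m)$ be the sum of the connected terms, evaluated at $K_a=1$ and $D_{ab}=-1$.

Consider the terms whose connected components form a given set partition $\mathcal P$. Their sum is the product over $B\in\mathcal P$ of the sums of connected terms for $\m_B$. At $K_a=1$ and $D_{ab}=-1$, the whole product \eqref{eq:euler} equals $k(k+1)\cdots(k+|\m|-1)$. Thus $\gamma$ satisfies \eqref{eq:cumulant}, and $\gamma=c_k$.

By \eqref{eq:diag}, the connected terms for $\m_B$ add up to
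\[
(-1)^{|B|-1}\,c_k(\m_B)\,D_B\,K_B^{\,d(\m_B)+1},
\]
where $D_B$ is the locus on which all points indexed by $B$ coincide, and $K_B$ is their common cotangent class. The transverse intersection $\bigcap_{B\in\mathcal P}D_B$ is a Hassett space with $|\mathcal P|$ light points. Applying \eqref{eq:push} to it gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The virtual class pushes forward to $c_{\rm top}(\mathcal E^2_{\m})$. Apply Proposition \ref{prop:wick}, flat base change, and Lemma \ref{lem:chow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Over $\A_{g,n}\setminus O$, the section $q$ is not identically zero on any component. This includes the rational components contracted by stabilization, since these map to $\Sigma$. Hence its zero scheme is a divisor of degree $2\chi$ on each fiber. Since $|\m|>2\chi$, the variety $\HH_{\m}$ lies over $O$. By Theorem \ref{thm:class}, the class $\F_{\m}$ is supported on $O$. By Lemma \ref{lem:finite}, it vanishes if $n>0$ or $d(\m)<3g-3$. If $n=0$ and $d(\m)>3g-3$, it vanishes for dimension reasons.

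When all $m_a\ge2$, one has
\[
\F_{\m}=\prod_a(m_a+1)!\,\kappa_{m_a-1}+(\text{monomials with fewer factors}).
\]
These $\F_{\m}$, with $\m$ unordered, thus form a basis of $\Q[\kappa_1,\kappa_2,\dots]$. In degree $d$ they are indexed by the partitions $(m_1-1,\dots,m_r-1)$ of $d$, and those with $r>2\chi-d$ vanish.
\end{proof}

\section{Pairings with boundary strata}\label{sec:strata}

Let $s_j$ be variables of degree $j\ge1$. For a cycle class $\alpha$ of dimension $d$ on a moduli space of stable curves, set
\[
\langle\alpha\rangle:=\int_\alpha\exp\Big(\sum_{j\ge1}s_j\kappa_j\Big)\in\Q[s_1,s_2,\dots]_d,
\qquad I_{h,\ell}:=\big\langle[\Mb_{h,\ell}]\big\rangle .
\]
The kappa monomials of degree $d$ are numerically independent if and only if the polynomials $\langle\alpha\rangle$ span $\Q[s_1,s_2,\dots]_d$.

Kappa classes are additive under gluing maps \cite{AC}. So if $\alpha$ is the push-forward of the fundamental class by the gluing map of a stable graph $\Gamma$, whose vertices have genera $h_i$ and valences $\ell_i$, then $\langle\alpha\rangle$ equals
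\[
\langle\Gamma\rangle:=\prod_i I_{h_i,\ell_i}.
\]

\subsection{A change of variables}\label{sec:variables}
Let $\cF_h(t_0,t_1,\dots)$ be the Witten--Kontsevich potential of genus $h$, that is, the generating function of the integrals of $\psi$-classes. Define $t_2,t_3,\dots$ by
\[
\sum_{j\ge2}t_jz^j=z\Big(1-\exp\Big(-\sum_{j\ge1}s_jz^j\Big)\Big).
\]
For $2h-2+\ell>0$, one has \cite{KMZ,MZ}
\begin{equation}\label{eq:shift}
\int_{\Mb_{h,\ell}}\psi_1^{a_1}\cdots\psi_\ell^{a_\ell}\exp\Big(\sum_js_j\kappa_j\Big)
=\frac{\partial^\ell\cF_h}{\partial t_{a_1}\cdots\partial t_{a_\ell}}(0,0,t_2,t_3,\dots).
\end{equation}
Put $t_0=x$ and $t_1=0$, and let a prime denote $\partial/\partial x$. The series $v:=\cF_0''$ is the solution with $v(0)=0$ of
\begin{equation}\label{eq:v}
v=x+\sum_{j\ge2}t_j\frac{v^j}{j!}.
\end{equation}
We use the classical formulas \cite{IZ,EYY}
\begin{equation}\label{eq:lowgenus}
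\cF_1=\frac1{24}\log v',\qquad
\cF_2=\frac{v''''}{1152\,v'^{\,2}}-\frac{7\,v''v'''}{1920\,v'^{\,3}}+\frac{v''^{\,3}}{360\,v'^{\,4}}.
\end{equation}
Define $p_1,p_2,\dots$ by
\[
\log v'=\sum_{j\ge1}p_j\frac{x^j}{j!}.
\]
Then $p_j$ is homogeneous of degree $j$, and equals $s_j$ plus a polynomial in $s_1,\dots,s_{j-1}$. Hence $\Q[s_1,s_2,\dots]=\Q[p_1,p_2,\dots]$.

Let $\partial$ be the derivation with $\partial p_j=p_{j+1}$. Writing $\phi=\log v'$, the second formula in \eqref{eq:lowgenus} becomes $5760\,\cF_2=e^{-\phi}(5\phi'''-6\phi'\phi'')$. From \eqref{eq:shift} we get
\begin{equation}\label{eq:I}
\begin{gathered}
I_{0,b+3}=(\partial+p_1)^b\,1,\qquad 24\,I_{1,\ell}=p_\ell,\\
5760\,I_{2,\ell}=(\partial-p_1)^\ell(5p_3-6p_1p_2).
\end{gathered}
\end{equation}

Consider the ideal $\fa:=(p_2,p_3,\dots)$. The derivation $\partial$ takes values in $\fa$, so it induces a $\Q[p_1]$-linear endomorphism of $\fa/\fa^2$. Therefore
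\begin{equation}\label{eq:Imod}
\begin{aligned}
I_{0,b+3}&\equiv p_1^b&&\pmod{\fa},\\
5760\,I_{2,\ell}&\equiv(\partial-p_1)^\ell(5\partial-6p_1)\,p_2&&\pmod{\fa^2}.
\end{aligned}
\end{equation}

\subsection{Graphs with prescribed vertices}

\begin{lemma}\label{lem:graph}
Let $(h_i,\ell_i)$, for $i=1,\dots,N$, be stable pairs with $\ell_i\ge1$ such that
\[
\sum_i(2h_i-2+\ell_i)=2g-2+n\qquad\text{and}\qquad\sum_ih_i\le g.
\]
Then there is a stable graph of genus $g$ with $n$ legs whose vertices have these genera and valences.
\end{lemma}

\begin{proof}
The hypotheses give $\sum_i\ell_i=n+2(N-1)+2\big(g-\sum_ih_i\big)\ge 2(N-1)$. If $N\ge2$, choose integers $1\le e_i\le\ell_i$ with sum $2(N-1)$, and a tree with these vertex degrees. Use $n$ of the remaining half-edges as legs, and pair the others arbitrarily.
\end{proof}

\begin{proposition}\label{prop:span}
Let $n\in\{0,1\}$. Let $W$ be the span of the polynomials $\langle\Gamma\rangle$, for $\Gamma$ a stable graph of genus $g$ with $n$ legs whose stratum has dimension $\chi$. Then $W$ contains the degree $\chi$ part of $\fa$.
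\end{proposition}

\begin{proof}
We must show that $W$ contains every monomial of degree $\chi$ of the form
\[
p_1^{\,a}\,p_{\ell_1}\cdots p_{\ell_r},\qquad r\ge1,\quad\ell_1,\dots,\ell_r\ge2 .
\]
Note that $\chi\ge a+2r$. By descending induction on $r$, we may assume that $W$ contains the degree $\chi$ part of $\fa^{r+1}$, which is zero for large $r$. For fixed $r$, we use induction on $a$.

\smallskip
\noindent\emph{Case 1: $a\le1$.}
Take $a$ vertices of type $(1,1)$ and vertices of types $(1,\ell_1),\dots,(1,\ell_r)$. The first condition of Lemma \ref{lem:graph} holds, and the sum of the genera is
\[
a+r\le\frac{\chi+a}{2}\le\frac{2g-1+n}{2}\le g.
\]
By \eqref{eq:I}, the resulting $\langle\Gamma\rangle$ is a nonzero multiple of the monomial.

\smallskip
\noindent\emph{Case 2: $a\ge2$.}
Write $\ell=\ell_1$. For $0\le j\le\ell-2$, set $b_j:=a+\ell-4-j\ge0$, and take vertices of types
\[
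(0,b_j+3),\quad(2,j+1),\quad(1,\ell_2),\ \dots,\ (1,\ell_r).
\]
The first condition of Lemma \ref{lem:graph} holds, since $(b_j+1)+(j+3)=a+\ell$. The sum of the genera is $r+1\le\chi/2\le g$. We obtain a graph $\Gamma_j$, whose stratum has dimension $b_j+(j+4)+\ell_2+\cdots+\ell_r=\chi$.

On $\fa/\fa^2$ the operators $\partial$ and $p_1$ commute. By \eqref{eq:Imod} and the binomial theorem, modulo $\fa^2$ one has
\begin{align*}
5760\sum_{j=0}^{\ell-2}\binom{\ell-2}{j}I_{0,b_j+3}\,I_{2,j+1}
&\equiv p_1^{a-2}(\partial-p_1)(5\partial-6p_1)\,\partial^{\ell-2}p_2\\
&\equiv6p_1^ap_\ell-11p_1^{a-1}p_{\ell+1}+5p_1^{a-2}p_{\ell+2}.
\end{align*}
Multiply by $p_{\ell_2}\cdots p_{\ell_r}$. The left-hand side becomes a linear combination of the $\langle\Gamma_j\rangle$, and the error lies in $\fa^{r+1}$. The last two terms on the right lie in $W$ by induction on $a$. Hence so does the first.
\end{proof}

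\section{The remaining monomial}\label{sec:last}

It remains to find a cycle $\alpha$ such that $p_1^\chi$ occurs in $\langle\alpha\rangle$. Throughout this section we specialize to
\begin{equation}\label{eq:point}
(p_1,p_2,p_3,\dots)=(1,0,0,\dots).
\end{equation}
Then $v=e^x-1$, and \eqref{eq:v} gives $\sum_{j\ge2}t_jv^j/j!=v-\log(1+v)$. For $h\ge1$, set
\[
b_{h,a}:=\int_{\Mb_{h,1}}\psi^a\exp\Big(\sum_js_j\kappa_j\Big)\in\Q .
\]

\begin{proposition}\label{prop:last}
For $h\ge1$, one has
\[
b_{h,h-1}=\frac{B_{2h}}{4^h\,h\,(2h-1)!!}\ne0,
\]
where $B_{2h}$ is the Bernoulli number.
\end{proposition}

We first determine how the one-point functions depend on $x$. Let $z$ be a formal variable, and set
\[
y:=ze^x,\qquad L_h(y):=\sum_{a=0}^{3h-2}b_{h,a}\,y^{a+1-h}.
\]

\begin{lemma}\label{lem:onepoint}
For $h\ge1$, one has
\[
\sum_{a\ge0}z^a\,\frac{\partial\cF_h}{\partial t_a}(x,0,t_2,t_3,\dots)=e^{-z}z^{h-1}e^yL_h(y).
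\]
\end{lemma}

\begin{proof}
By the string equation, $\cF_h$ is invariant under the substitution
\[
t_a\longmapsto\tilde t_a:=\sum_{j\ge0}t_{a+j}\frac{\sigma^j}{j!}-\delta_{a,0}\,\sigma
\]
for a formal parameter $\sigma$. Differentiating at fixed $\sigma$ shows that the series in the statement is $e^{\sigma z}$ times the same series evaluated at $\tilde t$. Now take $\sigma=v$. Then
\[
\tilde t_0=0,\qquad1-\tilde t_1=e^{-x},\qquad\tilde t_j=e^{-jx}t_j\quad\text{for }j\ge2 .
\]
By the dilaton equation, we may set $\tilde t_1=0$ if we divide the other $\tilde t_j$ by $1-\tilde t_1$ and multiply the result by $(1-\tilde t_1)^{1-2h}$. The coefficient of $z^a$ is then homogeneous of degree $3h-2-a$, where $t_j$ has degree $j-1$. By \eqref{eq:shift}, the series equals
\[
e^{vz}\,e^{(2h-1)x}\sum_ab_{h,a}\,z^a\,e^{-(3h-2-a)x},
\]
which is the stated expression.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:last}]
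Set
\[
R_0:=1,\qquad R_{a+1}:=\sum_{h\ge0}\varepsilon^{2h}\frac{\partial^2\cF_h}{\partial x\,\partial t_a},\qquad u:=R_1 .
\]
The Witten--Kontsevich theorem \cite{Wi,Ko} gives, for $a\ge0$,
\[
(2a+1)R_{a+1}'=u'R_a+2uR_a'+\tfrac14\varepsilon^2R_a''' .
\]
In terms of $U:=u+1$ and $w:=e^z\sum_aR_az^a$, this reads
\begin{equation}\label{eq:kdv}
\Big(2z\frac{\partial}{\partial z}-1\Big)w'=z\big(U'w+2Uw'+\tfrac14\varepsilon^2w'''\big).
\end{equation}
The genus zero part of $R_a$ is $v^a/a!$. By Lemma \ref{lem:onepoint},
\[
w=\sum_{h\ge0}(\varepsilon^2z)^hw_h(y),\qquad
zU=y+\sum_{h\ge1}(\varepsilon^2z)^h\,\gamma_h\,y^{1-h},
\]
where
\[
w_0=e^y,\qquad w_h=y\frac{d}{dy}\big(e^yL_h\big),\qquad\gamma_h=(1-h)\,b_{h,0}\qquad\text{for }h\ge1 .
\]
Write $w_h=\sum_{j\in\mathbb Z}a_{h,j}y^j$. Note that $a_{h,0}=0$ for $h\ge1$.

\smallskip
\noindent\emph{Step 1: auxiliary polynomials.}
Let $C_h(j)$ be $4^{-h}$ times the complete symmetric polynomial of degree $h$ in $1^2,2^2,\dots,j^2$. This is a polynomial in $j$, with $C_0=1$ and
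\begin{equation}\label{eq:C}
C_h(j)=C_h(j-1)+\tfrac14j^2C_{h-1}(j).
\end{equation}
For $l\ge1$, the polynomial $1^{2l}+\cdots+j^{2l}$ vanishes at $j=0$ and at $j=-1/2$, and has derivative $B_{2l}$ at $j=0$. Expanding $C_h$ in power sums gives, for $h\ge1$,
\begin{equation}\label{eq:Cvalues}
C_h(0)=C_h(-1/2)=0,\qquad\frac{dC_h}{dj}(0)=\frac{B_{2h}}{4^h\,h}.
\end{equation}

\smallskip
\noindent\emph{Step 2: solving the recursion.}
We prove by induction on $h$ that $\gamma_h=0$ for $h\ge1$, and that
\begin{equation}\label{eq:claim}
w_h=\sum_{j\ge0}A_h(j)\frac{y^j}{j!}
\end{equation}
for a polynomial $A_h$ with $A_h(j)\prod_{i=1}^h(2j+2i-1)=C_h(j)$. For $h=0$, take $A_0=1$.

Let $h\ge1$. By induction, the coefficient of $(\varepsilon^2z)^hy^j$ in \eqref{eq:kdv} is the equation
\[
(2h+2j-1)\,j\,a_{h,j}=(2j-1)\,a_{h,j-1}+\tfrac14j^3a_{h-1,j}+\gamma_h\,\frac{2j+h-1}{(j+h-1)!},
\]
where $1/i!=0$ for $i<0$. Write
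\[
w_h-\gamma_h\,y^{1-h}e^y=\sum_j f_jy^j,\qquad\text{so that}\quad f_j=a_{h,j}-\frac{\gamma_h}{(j+h-1)!}.
\]
Since $(2h+2j-1)j=(2j-1)(j+h-1)+(2j+h-1)$, we obtain
\begin{equation}\label{eq:f}
(2h+2j-1)\,j\,f_j=(2j-1)f_{j-1}+\tfrac14j^3a_{h-1,j}.
\end{equation}
For $j<0$, the last term vanishes and the coefficient on the left does not. As $f_j=0$ for $j\ll0$, it follows that $f_j=0$ for all $j<0$.

The series $\sum f_jy^j$ is $e^y$ times a Laurent polynomial, which therefore has no negative powers. Hence there is a polynomial $A$ with $j!\,f_j=A(j)$ for all $j\ge0$. For $j\ge1$, equation \eqref{eq:f} becomes
\[
(2h+2j-1)A(j)=(2j-1)A(j-1)+\tfrac14j^2A_{h-1}(j).
\]
Multiplying by $\prod_{i=1}^{h-1}(2j+2i-1)$ shows that the polynomial
\[
C(j):=A(j)\prod_{i=1}^h(2j+2i-1)
\]
satisfies the recursion \eqref{eq:C} for $C_h$. Thus $C-C_h$ is constant. Both polynomials vanish at $j=-1/2$, so $C=C_h$.

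In particular, $f_0=A(0)=0$. Since $a_{h,0}=0$, this forces $\gamma_h=0$. Then \eqref{eq:claim} holds with $A_h=A$.

\smallskip
\noindent\emph{Step 3: the constant term.}
Since $w_h$ has no negative powers of $y$, neither does $L_h$. So $e^yL_h=\sum_{j\ge0}\beta(j)y^j/j!$ for a polynomial $\beta$, and $j\beta(j)=A_h(j)$. Using \eqref{eq:Cvalues},
\[
b_{h,h-1}=L_h(0)=\beta(0)=\frac{dA_h}{dj}(0)=\frac{B_{2h}}{4^h\,h\,(2h-1)!!}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:kappa}}\label{sec:proof}

\begin{proof}[Proof of part (i)]
A relation of degree less than $\chi$ gives one of degree $\chi$ after multiplication by a power of $\kappa_1$. So it is enough to treat degree $\chi$. By Proposition \ref{prop:span}, the span of the polynomials $\langle\alpha\rangle$ contains all monomials of degree $\chi$ in the $p_j$ other than $p_1^\chi$. We need one more cycle $\alpha$ of dimension $\chi$, with $\langle\alpha\rangle$ nonzero at the point \eqref{eq:point}.

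For $n=1$, take $\alpha=\psi^{g-1}\cap[\Mb_{g,1}]$. It has dimension $2g-1$, and the value of $\langle\alpha\rangle$ is $b_{g,g-1}$.

For $n=0$, take the push-forward of $\psi^{g-2}\otimes1$ under the gluing map
\[
\Mb_{g-1,1}\times\Mb_{1,1}\longrightarrow\Mb_g .
\]
It has dimension $2g-2$, and the value of $\langle\alpha\rangle$ is $b_{g-1,g-2}/24$.

Both values are nonzero by Proposition \ref{prop:last}.
\end{proof}

\begin{proof}[Proof of part (ii)]
It suffices to express $\kappa_d$, for each $d>\chi$, as a polynomial in kappa classes of smaller index.

If $n=0$ and $d=3g-3$, then $\kappa_d$ is a multiple of $\kappa_1^d$. Indeed, the tautological zero-cycles form a one-dimensional space \cite{GV}, and $\kappa_1$ is ample.

Otherwise, $\F_{(2^d)}=0$ by Theorem \ref{thm:rel}. The coefficient of $\kappa_d$ in this relation is $\pm c_2(2^d)$. By \eqref{eq:cumulant},
\[
\sum_{d\ge1}c_2(2^d)\frac{z^d}{d!}=\log G(2z),\qquad\text{where}\quad G(z):=\sum_{j\ge0}(2j+1)!!\,z^j .
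\]
One has $G=1+3zG+2z^2G'$. Differentiating and dividing by $G$ shows that $H:=G'/G$ satisfies
\[
H=3+7zH+2z^2(H'+H^2).
\]
By induction, all coefficients of $H$ are positive. Hence $c_2(2^d)\ne0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A check in genus two}
On $\Mb_{2,1}$ one has $2\chi=6$, so Theorem \ref{thm:rel} gives
\[
\tfrac1{288}\F_{(3,2,2)}=3\kappa_1^2\kappa_2-7\kappa_2^2-24\kappa_1\kappa_3+106\kappa_4=0 .
\]
After multiplication by $5760$, the integrals of these four monomials are $259$, $53$, $39$, and $5$. Indeed, $777-371-936+530=0$.

On $\Mb_2$, the integral of $\F_{(3,2)}$ is $144/240-576/1152=1/10$. This is a contribution of the locus $O$ in Lemma \ref{lem:finite}, and it shows that the exception in Theorem \ref{thm:rel} is needed.

\subsection{The case of genus three}\label{sec:g3}
On $\Mb_3$ one has $\chi=4$. Up to scalars, the strata in the proof of Proposition \ref{prop:span} give
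\[
p_4,\qquad p_1p_3,\qquad p_2^2,\qquad5p_4-11p_1p_3-6p_2^2+6p_1^2p_2 .
\]
The monomial $p_1^4$ is reached through $b_{2,1}=-1/2880$. Thus the five kappa monomials of degree $4$ are independent.

In degree $5$ there are seven monomials, and Theorem \ref{thm:rel} gives the two relations $\F_{(2^5)}$ and $\F_{(3,2^3)}$. Since $H^{10}(\Mb_3)$ has dimension $3$, there are further relations in cohomology.

\subsection{Curves of compact type}
In genus zero, abelian differentials can replace quadratic ones. Choose numbers $\rho_1,\dots,\rho_n$ whose sum is zero and which have no vanishing proper subsum. There is a unique section of $K$ over $\Mb_{0,n}$ with residue $\rho_i$ at $P_i$, and its residue at every node is nonzero. The proof of Theorem \ref{thm:rel}, with $k=1$, gives
\[
\F^1_{\m}=0\quad\text{in }A^*(\Mb_{0,n})\qquad\text{for }|\m|>n-2 .
\]
Pandharipande \cite{Pa} proved that the dimension of $\kappa^d(\Mb_{0,n})$ is the number of partitions of $d$ into at most $n-2-d$ parts. He also proved that $\kappa_j\mapsto\kappa_j$ identifies $\kappa^*(\Mb_{0,2g+n})$ with $\kappa^*(\M^{\rm ct}_{g,n})$ for $n>0$. Comparing dimensions, the polynomials $\F^1_{\m}$ with all $m_a\ge2$ and $|\m|>\chi$ form a basis of the relations among kappa classes on $\M^{\rm ct}_{g,n}$, for $n>0$. The first relations in compact type and on stable curves therefore both come from counting double zeros, of abelian differentials in the first case and of quadratic differentials in the second.

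\end{document}
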